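\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}

\def\A{\mathcal{A}}
\def\H{\mathcal{H}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Qu{\mathbb{H}}
\newcommand{\rep}[2]{\mathbf{#1}\otimes\mathbf{#2}^o}
\newcommand{\ty}[1]{\mathsf{#1}}
\DeclareMathOperator{\tr}{tr}

\title{Solving the constraints of noncommutative geometry\\ on fermions in and beyond the Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Broek and van Suijlekom have shown that the gauge group, anomaly cancellation and the GUT relation constrain the fermions of a noncommutative geometry, and have solved these constraints in three special cases. We solve them in general, for all finite algebras without a summand $\R$. We first show that the Standard Model need not be put in. If the number of colours, the representations and the hypercharges are left free and the fermions are chiral, there are exactly three primitive solutions, with $15$, $165$ and $2096$ charged Weyl fermions. The first is a Standard Model generation, and only this one has an asymptotically free colour group. We then determine all extensions of the Standard Model, chiral or not. The only restriction on their sterile neutrinos is a parity rule. Finally, we prove that the Minimal Supersymmetric Standard Model can be completed with four extra representations instead of six, and that four is optimal.
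\end{abstract}

\section{Introduction}

Noncommutative geometry (NCG) obtains the action of the Standard Model (SM) from a finite-dimensional algebra and a bimodule over it \cite{CC97,CCM}. The bimodule lists the fermions. It also fixes the hypercharges, through unimodularity, and the ratios of the gauge couplings, through the spectral action. These are independent inputs in ordinary gauge theory, so one may hope that NCG leaves little freedom in the choice of fermions.

Van den Broek and van Suijlekom \cite{BS} made this precise by demanding that
\begin{itemize}
\item[C.1] the gauge Lie algebra is $u(1)\oplus su(2)\oplus su(3)$;
\item[C.2] every SM multiplet occurs;
\item[C.3] the gauge anomalies cancel;
\item[C.4] the couplings obey the GUT relation $\frac53g_1^2=g_2^2=g_3^2$.
\end{itemize}
They solved these demands for the SM bimodules with their known chiralities, for these together with one further bimodule, and, by a computer check, for the smallest extensions of the Minimal Supersymmetric Standard Model (MSSM).

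In this article we give the general solution. As in \cite{BS}, we set aside summands $\R$ of the algebra and put no conditions on the finite Dirac operator. We also consider a second pair of demands, which do not refer to the SM multiplets:
\begin{itemize}
\item[C.1$'$] the gauge Lie algebra is $u(1)\oplus su(2)\oplus su(N)$ for some $N\geq3$;
\item[C.2$'$] there is a quark and a colourless weak doublet, and no charged fermion admits a gauge-invariant mass.
\end{itemize}
Our results are the following.
\begin{enumerate}
\item The demands C.1$'$, C.2$'$, C.3 and C.4 have exactly three primitive solutions (Theorem~\ref{thm:chiral}). Asymptotic freedom removes two of them. The number of colours, the five multiplets of a generation, their chiralities and their hypercharges then all follow. Lemma~7 of \cite{BS} assumes the first three of these.
\item We list all finite Hilbert spaces that satisfy C.1--C.4 (Theorem~\ref{thm:all}). This settles how many sterile neutrinos are required (Corollary~\ref{cor:nu}).
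\item The MSSM has a unique smallest completion, by four charged singlets (Theorem~\ref{thm:mssm}). We also prove, without a computer, that the number six of \cite[Thm.~10]{BS} is minimal for the bimodules chosen there.
\end{enumerate}
We determine the algebra in \S\ref{sec:alg}, write out the constraints in \S\ref{sec:hilb} and solve them in \S\ref{sec:sol}. We close with a one-loop answer to a question of \cite{BS} on the running of the couplings.

\section{Preliminaries}

\subsection{Finite spectral triples}

Let $(\A,\H_F,D_F)$ be a finite spectral triple of KO-dimension $6$, with real structure $J$ and grading $\gamma$ \cite{PS,Kr}. The algebra $\A$ is a direct sum of matrix algebras over $\R$, $\C$ or $\Qu$, and it acts faithfully. \emph{Except in Remark~\ref{rmk:real}, we assume that $\A$ has no summand $\R$.}

Write $\H_F=\H^+\oplus\H^-$ for the eigenspaces of $\gamma$. The space $\H^+$ is a direct sum of irreducible bimodules $\rep ij$, where $\mathbf i$ and $\mathbf j$ are irreducible complex representations of the real algebra $\A$. Since $J\gamma=-\gamma J$, the space $\H^-=J\H^+$ is the sum of the \emph{transposed} bimodules $\rep ji$. Conversely, any such $\H^+$ gives a finite spectral triple with $D_F=0$. We therefore describe a model by $\H^+$ alone. A right-handed fermion in $\rep ij$ is thus recorded as a copy of $\rep ji$.

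\subsection{Almost-commutative geometries}

The product of a finite spectral triple with a four-dimensional spin manifold describes a gauge theory. We use the following facts about it \cite{CCM,BS}.
\begin{itemize}
\item The gauge group is $SU(\A)=\{u\in U(\A):\det_{\H_F}u=1\}$, with Lie algebra $su(\A)$. It acts by $uJuJ^{-1}$, hence on $\rep ij$ as $\mathbf i$ times the dual of $\mathbf j$. The left-handed Weyl fermions transform as $\H^+$.
\item The gauge and mixed gravitational anomalies cancel if and only if $\tr_{\H^+}T^3=\tr_{\H^+}T=0$ for all $T\in su(\A)$, in this representation.
\item The kinetic term of the gauge fields in the spectral action is a fixed multiple of $\tr_{\H^+}\mathbb F_{\mu\nu}\mathbb F^{\mu\nu}$.
\end{itemize}
We call a model \emph{chiral} if $\H^+$, with its trivial subrepresentations removed, has no non-zero $su(\A)$-invariant symmetric bilinear form. This is the precise meaning of the last part of C.2$'$. It is the usual survival hypothesis \cite{Ge}: fermions whose masses are not protected by the gauge symmetry are not expected to be light. By a \emph{quark} we mean a fermion in the fundamental representation of $su(N)$ or its conjugate.

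\section{Constraints on the algebra $\A$}\label{sec:alg}

The argument of \cite[\S3]{BS} extends to the new demands.

\begin{lem}\label{lem:alg}
If C.1$\,'$ and C.2$\,'$ hold, then $\A=\A_N:=\C\oplus\Qu\oplus M_N(\C)$. If C.1 and C.2 hold, then $\A=\A_3$.
\end{lem}
\begin{proof}
The Lie algebra $u(\A)$ is a sum of terms $o(k)$, $u(k)$ and $sp(k)$, and $su(\A)$ is the kernel of the trace on it. So the semisimple part of $u(\A)$ is $su(2)\oplus su(N)$, and its centre has dimension at most two.

The term $su(N)$ comes from $M_N(\C)$. The only alternative is $o(6)\simeq su(4)$, whose bimodules contain no quarks. The term $su(2)$ comes from $\Qu$ or $M_2(\C)$, because $M_3(\R)$ gives no doublets. Any further summand is $\C$ or $M_2(\R)$, and adds one to the dimension of the centre. A colourless doublet requires such a summand. The bound on the centre then excludes $M_2(\C)$ and allows only one further summand.

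Suppose that it is $M_2(\R)$. As $o(2)$ is traceless, it is the hypercharge. Colourless doublets then come in pairs of opposite hypercharge, which violates C.2$'$. Quark doublets have hypercharge zero, which violates C.2.
\end{proof}

\begin{rmk}\label{rmk:real}
The exclusion of summands $\R$ is a true restriction. Take $\A=\R\oplus M_2(\C)\oplus M_3(\C)$, put $\mathbf 5=\mathbf 2\oplus\mathbf 3$, and let $\H^+=\rep{5}{\bar5}\oplus(\C\otimes\mathbf 5^o)^{\oplus10}$, with $\R$ acting on $\C$. Then $su(\A)=s(u(2)\oplus u(3))$, and the fermions form the anomaly-free $su(5)$ representation $\mathbf{10}+\mathbf{15}+10\cdot\bar{\mathbf 5}$. This model is chiral, contains every SM multiplet and obeys the GUT relation.
\end{rmk}

\section{Constraints on the finite Hilbert space}\label{sec:hilb}

From now on $\A=\A_N$ with $N\geq3$. Its irreducible representations are $\mathbf1$, $\bar{\mathbf1}$, $\mathbf2$, $\mathbf N$ and $\bar{\mathbf N}$. We allow all $25$ bimodules in $\H^+$.

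\subsection{Gauge group}

For $u=(\lambda,v,m)\in U(1)\times SU(2)\times U(N)$ we have $\det_{\H_F}u=\lambda^a(\det m)^b$ for certain integers $a$ and $b$. Demand C.1$'$ says that $(a,b)\neq(0,0)$. The case $b=0$ is excluded in Lemma~\ref{lem:b0} below. For $b\neq0$ the hypercharge generator is
\[
Y=(1,0,-y1_N),\qquad y=\frac rN,\qquad r:=\frac ab\in\mathbb Q .
\]
This is the normalisation of \cite{BS}, in which colourless doublets have hypercharge $\pm1$. Complex conjugation on $M_N(\C)$ is an automorphism of $\A$ that reverses the sign of $b$, so we may take $r\geq0$.

Table~\ref{tab:types} sorts the bimodules by their gauge representation. We regard $\mathbf N^o$ as the fundamental representation of colour. Each of the first six \emph{types} $\ty X$ has a \emph{mirror} $\bar{\ty X}$. It consists of the transposed bimodules, carries the conjugate representation and contributes the same amount to $(a,b)$. The last three types are their own mirrors. This gives fifteen types in all.

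\begin{table}[ht]
\centering
\begin{tabular}{ccclc}
\toprule
Type & First bimodule & Second bimodule & $(su(N),su(2))_Y$ & $(a,b)$\\
\midrule
$\ty Q$ & $\rep2N$ & $\rep{\bar N}{2}$ & $(N,2)_y$ & $(0,2)$\\
$\ty U$ & $\rep N1$ & $\rep{\bar1}{\bar N}$ & $(\bar N,1)_{-1-y}$ & $(N,1)$\\
$\ty D$ & $\rep N{\bar1}$ & $\rep{1}{\bar N}$ & $(\bar N,1)_{1-y}$ & $(-N,1)$\\
$\ty L$ & $\rep21$ & $\rep{\bar1}{2}$ & $(1,2)_{-1}$ & $(2,0)$\\
$\ty E$ & $\rep1{\bar1}$ & & $(1,1)_2$ & $(0,0)$\\
$\ty S$ & $\rep N{\bar N}$ & & $(\bar N\otimes\bar N,1)_{-2y}$ & $(0,0)$\\
\midrule
$\ty Z$ & $\rep11$ & $\rep{\bar1}{\bar1}$ & $(1,1)_0$ & $(2,0)$\\
$\ty W$ & $\rep22$ & & $(1,3\oplus1)_0$ & $(0,0)$\\
$\ty O$ & $\rep NN$ & $\rep{\bar N}{\bar N}$ & $(\mathrm{adj}\oplus1,1)_0$ & $(0,2N)$\\
\bottomrule
\end{tabular}
\caption{The bimodules over $\A_N$, up to transposition. The last column is the contribution of the first bimodule together with its image under $J$. The second bimodule contributes the opposite amount.}
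\label{tab:types}
\end{table}

For each of the first six types we use the following numbers:
\begin{itemize}
\item $\bar x$ is the number of bimodules of type $\bar{\ty X}$ in $\H^+$;
\item $x$ is the \emph{net} number, that of type $\ty X$ minus that of type $\bar{\ty X}$;
\item $X=x+2\bar x$ is the total number.
\end{itemize}
The total numbers of the last three types are $Z$, $W$ and $O$. The fifteen multiplicities together form the \emph{particle content}.

If a type has two bimodules, let $\hat X$ be the number of first bimodules minus the number of second ones, transposes included. For a given particle content, $\hat X$ can be any integer with
\begin{equation}\label{eq:hat}
|\hat X|\leq X,\qquad \hat X\equiv X\pmod 2 .
\end{equation}
From the table we read off
\begin{equation}\label{eq:ab}
a=2\hat Z+2\hat L+N(\hat U-\hat D),\qquad b=2\hat Q+\hat U+\hat D+2N\hat O .
\end{equation}

As in \cite{BS}, we take C.2 to mean that the SM multiplets occur as bimodules. The hypercharges of the quark and lepton doublets then force $b\neq0$ and $|r|=1$. So, up to complex conjugation on the summands of $\A_3$, demand C.2 says that $r=1$ and that each of the types $\ty Q,\ty U,\ty D,\ty L,\ty E$ occurs.

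\subsection{Anomaly cancellation}

\begin{lem}\label{lem:anom}
Let $b\neq0$ and put $p=q-Ns$. The anomalies cancel if and only if
\begin{equation}\label{eq:anom}
l=rq,\qquad e=rp,\qquad u=p-rs,\qquad d=p+rs .
\end{equation}
\end{lem}
\begin{proof}
The Dynkin index and the cubic anomaly of $N\otimes N$ are both $2N$ times those of $N$. The conditions that do not hold identically are those for $su(N)^3$, $su(2)^2Y$, $su(N)^2Y$, $Y$ and $Y^3$. In this order they read
\begin{align*}
2q-u-d-2Ns&=0,\\
Nyq-l&=0,\\
2yq-(1+y)u+(1-y)d-4Nys&=0,\\
2Nyq-N(1+y)u+N(1-y)d-2N^2ys-2l+2e&=0,\\
2Ny^3q-N(1+y)^3u+N(1-y)^3d-8N^2y^3s-2l+8e&=0 .
\end{align*}
The first two say that $u+d=2p$ and $l=rq$. The third then becomes $d-u=2rs$. Subtracting $N$ times the third from the fourth gives $e=l-Nrs=rp$. So the first four conditions are equivalent to \eqref{eq:anom}. Given \eqref{eq:anom}, the left-hand side of the fifth equals
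\[
2Ny^3(q-Ns-p)+2r(Ns+p-q)=0 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:b0}
An anomaly-free model with $b=0$ and $a\neq0$ is not chiral.
\end{lem}
\begin{proof}
The $u(1)$ is now generated by $(0,0,1_N)$, so that $\ty U$ and $\ty D$ carry the same representation. The $su(2)^2Y$ anomaly gives $q=0$. The $su(N)^3$ and $su(N)^2Y$ anomalies then give $u+d+2Ns=0$ and $u+d+4Ns=0$, whence $s=u+d=0$. The coloured fermions therefore form conjugate pairs and adjoints. There is at least one of them, because $\A$ acts faithfully.
\end{proof}

\subsection{GUT relation}

Let $I_1=\tr_{\H^+}Y^2$. Let $I_2$ and $I_N$ be the Dynkin indices of $\H^+$, with the fundamental representation counting as $1$. Table~\ref{tab:types} gives\footnote{A few of the entries involving $\bar{\mathbf3}$ in \cite[Table~2]{BS} differ from these. They are not used in that paper.}
\begin{equation}\label{eq:ind}
\begin{aligned}
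I_1&=4E+2L+N(1+y)^2U+N(1-y)^2D+2Ny^2Q+4N^2y^2S,\\
I_2&=L+NQ+4W,\\
I_N&=U+D+2Q+2N(S+O).
\end{aligned}
\end{equation}
Canonical normalisation of the kinetic terms requires $g_1^2I_1=2g_2^2I_2=2g_3^2I_N$, where $g_3$ is the colour coupling. Hence C.4 is equivalent to
\begin{equation}\label{eq:gut}
3I_1=10I_2=10I_N .
\end{equation}

\subsection{The constraints collected}

We have to solve \eqref{eq:anom} and \eqref{eq:gut} in integers, with $r=a/b$ given by \eqref{eq:ab}. Since $r$ is itself unknown, this is a nonlinear Diophantine problem.

Let us first place it among earlier work. Krajewski \cite{Kr} expressed anomaly cancellation in terms of multiplicities. Its link with unimodularity in the SM is due to Alvarez, Gracia-Bond\'ia and Mart\'in \cite{AGM}. The classification of \cite{ISS,Sch,JS} treats irreducible triples with conditions on $D_F$, and finds the SM with an arbitrary number of colours. Chamseddine and Connes \cite{CC08} arrive at the SM from irreducibility, a hypothesis on the quaternions and minimality. We assume neither irreducibility nor minimality, and use the GUT relation instead.

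Outside NCG, Geng and Marshak \cite{GM} characterised a generation by anomaly cancellation and minimality. Closest in spirit to Theorem~\ref{thm:chiral} is the work of Gato-Rivera and Schellekens \cite{GS}. They derive a generation from bifundamentals and rank-two tensors on two stacks of branes, with a condition on the Higgs mechanism where we have one on the couplings. Cveti\v c, Halverson and Langacker \cite{CHL} use a list of representations much like Table~\ref{tab:types} to enumerate small extensions of the MSSM under tadpole conditions.

\section{Solutions of the constraints}\label{sec:sol}

\subsection{Chiral models}

\begin{theorem}\label{thm:chiral}
Let a finite spectral triple satisfy C.1$\,'$, C.2$\,'$, C.3 and C.4. Up to complex conjugation on $M_N(\C)$ and reversal of the grading, $\H^+$ consists of singlets of type $\ty Z$ and a positive integer multiple of one of the following rows. A negative entry counts mirrors.
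\begin{center}
\begin{tabular}{cccrrrrrrc}
\toprule
 & $N$ & $r$ & $q$ & $u$ & $d$ & $l$ & $e$ & $s$ & Weyl fermions\\
\midrule
I & $3$ & $1$ & $1$ & $1$ & $1$ & $1$ & $1$ & $0$ & $15$\\
II & $3$ & $2$ & $10$ & $-5$ & $7$ & $20$ & $2$ & $3$ & $165$\\
III & $4$ & $4/5$ & $100$ & $124$ & $116$ & $80$ & $96$ & $-5$ & $2096$\\
\bottomrule
\end{tabular}
\end{center}
Every such multiple occurs. Row I is a Standard Model generation, with its hypercharges.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:alg} and \ref{lem:b0} we have $\A=\A_N$ and $b\neq0$, and we take $r\geq0$. Chirality implies that $W=O=0$ and that no type occurs together with its mirror. Hence $X=|x|$ for the first six types.

If $q=0$, then $l=0$ and $I_2=0$, whereas $b\neq0$ implies $I_N>0$. So $q\neq0$, and after reversing the grading if necessary $q>0$. Equations \eqref{eq:anom} and \eqref{eq:gut} are homogeneous in the multiplicities. We divide by $q$, so that $q=1$, the number $s$ is rational and $p=1-Ns$. Define
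\[
t=N+r,\qquad \mu=\max(|p|,r|s|),\qquad
\mu'=\begin{cases}\min(|p|,r|s|)&\text{if }ps<0,\\0&\text{otherwise.}\end{cases}
\]
By \eqref{eq:anom} we have $|u|+|d|=2\mu$ and $|p|+r|s|+|u|=2\mu+2\mu'$. Using $t^2=(N-r)^2+4Nr$, we find from \eqref{eq:ind} that $I_2=t$, that $I_N=2+2\mu+2N|s|$ and that
\begin{align*}
NI_1&=2rt+(N-r)^2(|u|+|d|)+4Nr\big(|p|+r|s|+|u|\big)\\
&=2rt+2\mu t^2+8Nr\mu' .
\end{align*}
The GUT relation is therefore the pair of equations
\begin{align}
t&=2+2\mu+2N|s|,\label{eq:G1}\\
5N&=3r+3\mu t+12Nr\mu'/t .\label{eq:G2}
\end{align}
We distinguish three ranges of $s$.

\medskip\noindent\emph{Case 1: $0\leq s\leq1/N$.} Here $0\leq p\leq1$ and $\mu'=0$.

If $p\geq rs$, then $\mu=p$ and \eqref{eq:G1} gives $t=4$. Inserting $r=4-N$ in \eqref{eq:G2} gives $p=(2N-3)/3$. Since $p\leq1$, we get $N=3$, $r=1$ and $s=0$. This is row I.

If $p<rs$, then $r>0$ and $\mu=rs$. Now \eqref{eq:G1} gives $s=\frac12-\frac1t$, and \eqref{eq:G2} becomes $3rt=10N$. From $t>N$ we get $1\geq Ns>\frac N2-1$, so $N=3$. Then $r(r+3)=10$, whence $r=2$ and $s=\frac3{10}$. This gives row II.

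\medskip\noindent\emph{Case 2: $s<0$.} Here $p=1+N|s|>1$. If $r|s|>p$, then $r>N$ and $\mu>1$, and the right-hand side of \eqref{eq:G2} exceeds $9N$. So $\mu=p$ and $\mu'=r|s|$. Equation \eqref{eq:G1} gives $t=4p>4$ and $|s|=(t-4)/4N$, and \eqref{eq:G2} turns into
\[
f_N(t):=3t^2+12t-32N+12(t-N)^2\Big(1-\frac4t\Big)=0 .
\]
The function $f_N$ is strictly increasing for $t\geq\max(4,N)$, so it has at most one zero there. We need this zero to be rational and larger than $4$.
\begin{itemize}
\item For $N=3$ the zero is $t=4$, which is excluded.
\item For $N=4$ the zero is $t=\frac{24}5$. Then $r=\frac45$ and $s=-\frac1{20}$, which gives row III.
\item For $N=5$ we have $tf_5(t)=15t^3-156t^2+620t-1200$. This equals $-\frac{107}8$ at $t=\frac{11}2$ and $\frac{352}{25}$ at $t=\frac{28}5$. A rational zero has a denominator dividing $15$, so it would be $\frac{83}{15}$. But $83$ does not divide $1200$.
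\item For $N=6$ we have $\frac13tf_6(t)=5t^3-60t^2+272t-576$. This equals $-\frac{109}{25}$ at $t=\frac{31}5$ and $\frac{448}{25}$ at $t=\frac{32}5$. A rational zero has a denominator dividing $5$, so there is none.
\item For $N\geq7$ we have $f_N(N)=N(3N-20)>0$, so there is no zero.
\end{itemize}

\noindent\emph{Case 3: $s>1/N$.} Here $p<0$ and $|p|=Ns-1$.

If $|p|\geq rs$, then $\mu=|p|$ and $\mu'=rs$. Equation \eqref{eq:G1} gives $t=4Ns$, and \eqref{eq:G2} becomes
\[
15r^2+6Nr+3N^2-32N=0 .
\]
A root $r\geq0$ requires $N\leq10$, and a rational root requires $12N(40-3N)$ to be a square. For $N=3,\dots,10$ this number is $1116$, $1344$, $1500$, $1584$, $1596$, $1536$, $1404$ and $1200$. None of these is a square.

If $|p|<rs$, then $\mu=rs$ and $\mu'=Ns-1$. Again $s=\frac12-\frac1t$, and \eqref{eq:G2} becomes
\[
h:=\frac{3rt}{2N}+\frac{12r}{t}\,(Ns-1)=5 .
\]
\begin{itemize}
\item For $N=3$, the inequality $s>\frac13$ gives $t>6$ and $r>3$, so $h>9$.
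\item For $N=4$ we have $h=\frac38r(r+4)+12r^2/(r+4)^2$, which increases with $r$. It is less than $5$ at $r=\frac53$ and greater than $5$ at $r=2$. The equation reads $3r(r+4)^3+96r^2-40(r+4)^2=0$, so a rational root has a denominator dividing $3$. There is none.
\item For $N\geq5$ we have $s\geq\frac3{10}$. Then $Ns-1<rs$ gives $r>N-\frac{10}3\geq\frac N3$. It follows that $r>\frac53$, $t/N>\frac43$ and $r/t>\frac14$. Also $t>\frac{20}3$, so that $s>\frac7{20}$ and $Ns-1>\frac34$. Hence $h>\frac{10}3+\frac94>5$.
\end{itemize}
So Case 3 has no solutions. In the three solutions found, \eqref{eq:anom} fixes all net numbers in terms of $q$. Each row of the table is the primitive integer vector on its ray.

It remains to realise the rows. They satisfy \eqref{eq:anom}, and all three members of \eqref{eq:gut} equal $40$, $500$ and $4800$ respectively. Use first bimodules (or their transposes) throughout, and take $Z=1$, $15$ and $80$ respectively. Then \eqref{eq:ab} gives $(a,b)=(4,4)$, $(64,32)$ and $(352,440)$, so that $a/b=r$. In each row the hypercharges of the types that occur are non-zero and have distinct absolute values, so the models are chiral. Direct sums give the multiples.
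\end{proof}

\begin{cor}
If in addition the colour coupling is asymptotically free at one loop, or if type $\ty S$ and its mirror are absent, then $N=3$ and the charged fermions form complete Standard Model generations.
\end{cor}
\begin{proof}
Asymptotic freedom requires $I_N<11N$, whatever the scalars are. Row II has $I_3=50$ and row III has $I_4=480$. Both have $s\neq0$.
\end{proof}

Chirality is what determines the hypercharges, as the next result shows.

\begin{prop}
For every rational $r>0$ there is a model over $\A_3$ with $a/b=r$ that contains the types $\ty Q,\ty U,\ty D,\ty L,\ty E$ and satisfies C.1, C.3 and C.4.
\end{prop}
\begin{proof}
Take $q=u=d=n$ and $l=e=rn$, without mirrors. Choose $n$ so that $rn$ is an integer and $3I_1$, $10I_2$ and $10I_3$ are multiples of $120$. Adding $\ty E\oplus\bar{\ty E}$, $\ty W$ or $\ty O$ raises just one of these three numbers, by $24$, $40$ or $60$ respectively. So we can make them equal without creating an anomaly. With first bimodules we have $b>0$. Pass to a multiple for which $rb-a$ is an even integer, and add singlets to make it zero.
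\end{proof}

\subsection{Extensions of the SM}

We return to C.1--C.4, so that $N=3$ and $r=1$, and we no longer require chirality.

\begin{theorem}\label{thm:all}
Consider a particle content in which each of the types $\ty Q,\ty U,\ty D,\ty L,\ty E$ occurs. It belongs to a finite spectral triple satisfying C.1--C.4 if and only if, with $g:=q$,
\begin{gather}
(l,u,d,e)=(g,\;g-4s,\;g-2s,\;g-3s),\label{eq:net}\\
\bar e+\bar u=2\bar q+\bar s+W+O+4s,\label{eq:A}\\
\bar l+\bar q+2W=\bar u+\bar d+6\bar s+3O,\label{eq:B}\\
Z+O\equiv g\pmod2 .\label{eq:par}
\end{gather}
The Hilbert spaces with this content that satisfy the demands are exactly those with
\begin{equation}\label{eq:uni}
\hat Z+\hat L+\hat U=\hat Q+2\hat D+3\hat O,\qquad 2\hat Q+\hat U+\hat D+6\hat O\neq0 .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:ab}, condition \eqref{eq:uni} says that $a=b\neq0$, that is, $r=1$. For this value Lemma~\ref{lem:anom} shows that C.3 is \eqref{eq:net}. From \eqref{eq:ind} we compute
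\begin{align*}
3I_1-6I_2-4I_3&=12\,(E+U-2Q-S-2W-2O),\\
I_2-I_3&=L+Q+4W-U-D-6S-6O .
\end{align*}
The GUT relation holds precisely when both expressions vanish. By \eqref{eq:net} we have $e+u-2q-s=-8s$ and $l+q-u-d-6s=0$. Substituting $X=x+2\bar x$ therefore gives \eqref{eq:A} and \eqref{eq:B}.

It remains to decide when \eqref{eq:uni} has a solution subject to \eqref{eq:hat}. By \eqref{eq:net}, each of $Q$, $U$, $D$ and $L$ is congruent to $g$ modulo $2$. Reducing the equation in \eqref{eq:uni} modulo $2$ thus shows that \eqref{eq:par} is necessary. If \eqref{eq:par} holds, the following choices solve \eqref{eq:uni}:
\[
\begin{array}{cc|rrrrrr|c}
g&O&\hat Z&\hat L&\hat U&\hat Q&\hat D&\hat O&b\\\hline
\text{odd}&\text{even}&1&1&1&1&1&0&4\\
\text{odd}&\text{odd}&0&1&1&1&-1&1&8\\
\text{even}&\text{even}&0&2&0&2&0&0&4\\
\text{even}&\text{odd}&1&2&0&0&0&1&6
\end{array}
\]
They all obey \eqref{eq:hat}. For the last two rows, note that $L$ and $Q$ are even and non-zero.
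\end{proof}

Equations \eqref{eq:A} and \eqref{eq:B} determine $\bar e$ and $\bar l$ from the other numbers, so only inequalities remain. Solutions with $s\neq0$ exist. An example has $g=3$, $s=1$, $\bar e=\bar u=\bar l=2$, $Z=1$ and $\bar q=\bar d=\bar s=W=O=0$. Such models contain chiral colour sextets. For $s=0$ and $g\geq1$ the chiral fermions are $g$ generations, and the inequalities can be solved as well.

\begin{cor}
Fix $g\geq1$ and $s=0$. The particle contents that satisfy C.1--C.4 correspond bijectively to the tuples of non-negative integers $(\bar q,\bar s,W,O,\bar u,j,Z)$ with $\bar u\leq2\bar q+\bar s+W+O$ and $Z+O\equiv g\pmod 2$. With $\delta=\bar u+6\bar s+3O-\bar q-2W$, the remaining numbers are
\[
\bar e=2\bar q+\bar s+W+O-\bar u,\qquad \bar l=j+\max(\delta,0),\qquad \bar d=j+\max(-\delta,0).
\]
\end{cor}
\begin{proof}
Equation \eqref{eq:B} reads $\bar l-\bar d=\delta$. Put $j=\min(\bar l,\bar d)$.
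\end{proof}

The size of such an extension is measured by
\[
k=\bar l+3\bar q+2W=\bar u+\bar d+2\bar q+6\bar s+3O,
\]
since $I_2=I_3=4g+2k$. Write $[\ty X]=\ty X\oplus\bar{\ty X}$. Apart from singlets, the additions with $k\leq3$ are the following seven and their sums:
\[
\begin{array}{ll}
k=1:&[\ty L]+[\ty D];\\
k=2:&\ty W+[\ty U]+[\ty D],\qquad \ty W+[\ty E]+2[\ty D];\\
k=3:&[\ty Q]+[\ty U]+[\ty E],\qquad[\ty Q]+[\ty D]+2[\ty E],\qquad \ty O+3[\ty L]+[\ty E],\qquad \ty O+\ty W+[\ty L]+2[\ty E].
\end{array}
\]
The first and fourth are the $\mathbf5+\bar{\mathbf5}$ and $\mathbf{10}+\overline{\mathbf{10}}$ of $su(5)$. The fifth is known from supersymmetric model building \cite{Ma}.

\begin{cor}\label{cor:nu}
Assume C.1--C.4.
\begin{enumerate}
\item If $g$ is odd, there is a fermion without gauge interactions, whatever else the model contains.
\item If the charged fermions are exactly $g$ generations, the possible numbers of sterile neutrinos are precisely the non-negative integers $Z\equiv g\pmod2$.
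\item If moreover $\bar{\mathbf3}$ does not occur, then $\hat Z=2g-\hat L$, so that $Z\geq g$.
\end{enumerate}
\end{cor}
\begin{proof}
The first two claims follow from Theorem~\ref{thm:all}, since both $\ty Z$ and $\ty O$ contain a singlet. For the third, insert $\hat Q=\hat U=\hat D=g$ and $\hat O=0$ in \eqref{eq:uni}.
\end{proof}

The third statement gives the neutrino multiplicities of Lemmas~7 and 8 of \cite{BS}. The extra bimodule in their Lemma~8 is our second bimodule of type $\ty L$, so it is a lepton doublet of an ordinary generation. The second statement shows that one neutrino per generation is not forced once $\bar{\mathbf3}$ is allowed. With three generations a single sterile neutrino suffices, whereas none or two is impossible.

\subsection{Supersymmetric extensions}

Following \cite{BS}, we take the MSSM to consist of $g\geq1$ generations with right-handed neutrinos, the gauginos $\ty Z+\ty W+\ty O$ and the higgsinos $[\ty L]$. This content violates \eqref{eq:A}. In \cite{BS} the higgsinos are placed in $\rep21\oplus\rep2{\bar1}\subset\H^+$, and all other fermions in first bimodules.

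\begin{theorem}\label{thm:mssm}
Consider the finite spectral triples that satisfy C.1--C.4 and whose particle content includes that of the MSSM.
\begin{enumerate}
\item The least number of additional bimodules in $\H^+$ is four. If there are fewer than six additional bimodules not of type $\ty Z$, then these are $2[\ty E]$: two Dirac fermions of unit electric charge, without colour or weak isospin.
\item If the MSSM is realised by the bimodules of \cite{BS}, the least number is six, even when all $25$ bimodules may be added.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n$ be the number of additional bimodules not of type $\ty Z$, and let $\Delta=q-g$. By \eqref{eq:net}, the additional bimodules of types $\ty Q,\ty L,\ty U,\ty D,\ty E,\ty S$ have net numbers
\[
\Delta,\quad\Delta,\quad\Delta-4s,\quad\Delta-2s,\quad\Delta-3s,\quad s .
\]
If $s\neq0$, then
\[
n\geq\big(|\Delta|+|\Delta-4s|\big)+\big(|\Delta|+|\Delta-3s|\big)+|s|\geq8 .
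\]
If $s=0$ and $\Delta\neq0$, then $n\geq5$. Equality would mean that we add one generation or its mirror. This adds $40$ to each member of \eqref{eq:gut}, so it cannot repair that relation. Hence $n\geq6$ in this case.

If $s=\Delta=0$, then
\[
n=2(\bar e+\bar u)+2(\bar q+\bar s+\bar d+\bar l-1)+(W+O-2),
\]
where $\bar l,W,O\geq1$. By \eqref{eq:A} we have $\bar e+\bar u\geq W+O\geq2$. So $n\leq5$ forces $W=O=\bar l=1$, $\bar q=\bar s=\bar d=0$ and $\bar e+\bar u=2$. Then \eqref{eq:B} gives $\bar u=0$, and the addition is $2[\ty E]$.

To see that four bimodules suffice, let $\mathcal G$ be the sum of the first bimodules of types $\ty Q,\ty U,\ty D,\ty L,\ty E,\ty Z$, and take
\begin{multline}\label{eq:min}
\H^+=\mathcal G^{\oplus g}\oplus\big(\rep11\oplus\rep22\oplus\rep33\big)\\
\oplus\big(\rep21\oplus\rep12\big)\oplus\big(\rep1{\bar1}\oplus\rep{\bar1}1\big)^{\oplus2}.
\end{multline}
Here $\hat Z=g+1$, $\hat L=g+2$, $\hat Q=\hat U=\hat D=g$ and $\hat O=1$, so that $a=b=4g+6$. The anomalies cancel, and $3I_1=10I_2=10I_3=40g+60$. This proves the first claim.

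For the bimodules of \cite{BS} we have $\hat L=g$ instead, so that $a=4g+2$ and $b=4g+6$. By the above, an extension by fewer than six bimodules consists of $2[\ty E]$ and at most one singlet. The former leaves $a$ and $b$ unchanged, and the latter changes $a$ by $\pm2$. So $a=b$ cannot be reached. Adding $2[\ty E]$ and two copies of $\rep11$ does reach it, and this is the first solution of \cite[Thm.~10]{BS}.
\end{proof}

\begin{rmk}
In \eqref{eq:min} each higgsino and each new fermion occurs in the same bimodule in $\H^+$ and in $\H^-$. Interchanging the two copies defines a $D_F$ that commutes with $\A$ and with $J$, and gives all of them a mass. Such a higgsino mass is not available for the bimodules used in \cite[Remark~1]{BBS}. On the other hand, the down-type Yukawa couplings of \cite{BBS} rely on those bimodules, and we do not claim that \eqref{eq:min} carries a supersymmetric action. The charged gauginos, the higgsinos and the four new fermions together form the charged part of the adjoint of $SU(3)^3$, a combination that is familiar from models with Dirac gauginos \cite{FNW,NRSU}.
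\end{rmk}

Finally, it is asked in \cite[\S4.3]{BS} whether a Hilbert space that obeys the GUT relation also makes the running couplings meet. Particular extensions were examined in \cite{St}. For a single mass threshold one can treat all solutions at once, using the ratio of \cite{GHS},
\[
B=\frac{\alpha_2^{-1}-\alpha_3^{-1}}{\alpha_1^{-1}-\alpha_2^{-1}}\bigg|_{M_Z},\qquad \alpha_1=\frac53\,\frac{g_1^2}{4\pi},\quad \alpha_{2,3}=\frac{g_{2,3}^2}{4\pi}.
\]
The measured values $\alpha_i^{-1}(M_Z)\approx59.0,\ 29.6,\ 8.5$ give $B\approx0.72$.

\begin{prop}
Let a model with $g=3$ and $s=0$ satisfy C.1--C.4, with the GUT relation holding at a scale $\Lambda>M_Z$. Suppose that all charged particles beyond the SM have a common mass $m\in[M_Z,\Lambda]$. Then, at one loop, $B=\frac{115}{218}\approx0.53$ if there are no new charged scalars, and $\frac12\leq B\leq\frac{115}{218}$ if the spectrum is $\mathcal N=1$ supersymmetric.
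\end{prop}
\begin{proof}
The one-loop coefficients are $\beta_i=-\frac{11}3C_i+\frac23T_i^F+\frac13T_i^S$. Here $C=(0,2,3)$, and $T^F_i$ and $T^S_i$ are the indices of the Weyl fermions and complex scalars in the usual normalisation. By \eqref{eq:gut}, $T_i^F=\frac12I_2$ for all $i$. Below $m$ we have the SM values $\beta_2-\beta_3=\frac{23}6$ and $\beta_1-\beta_2=\frac{109}{15}$. Without new charged scalars these differences persist above $m$, which gives the first claim.

In a supersymmetric spectrum every fermion other than a gaugino has a scalar partner. So $T_i^S=\frac12I_2-C_i$ and $\beta_i=\frac12I_2-4C_i$ above $m$. Therefore
\[
B=\frac{\frac{23}6\ln(m/M_Z)+4\ln(\Lambda/m)}{\frac{109}{15}\ln(m/M_Z)+8\ln(\Lambda/m)},
\]
which lies between $\frac12$ and $\frac{115}{218}$.
\end{proof}

So at one loop no supersymmetric solution of the constraints reproduces the measured couplings with a single threshold. The new masses have to be split. For \eqref{eq:min}, placing the two new Dirac fermions at $\Lambda$ leaves the usual running of the MSSM.

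\end{document}
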